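\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Gabor Phase Retrieval from a Common Eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase retrieval asks whether the moduli of linear measurements determine a signal. Bojarovska and Flinth showed that the $N^2$ time-frequency shifts of a generator $g\in\C^N$ determine every signal up to a global phase, provided that none of them is orthogonal to $g$. We prove this theorem without the Fourier transform, from the fact that two commuting linear maps have a common eigenvector. We also shorten the proof of their companion theorem for sparse signals, under a weaker assumption on the number of modulations.
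\end{abstract}

\maketitle

\section{Introduction}

In ptychography and in audio processing, one observes a signal $x$ through the intensities $\abs{\sprod{x,g_\lambda}}^2$, where the vectors $g_\lambda$ are time-frequency shifts of a known generator $g$. These numbers do not change when $x$ is multiplied by a unimodular constant, and the first thing to decide is whether this is the only ambiguity. For signals in $\C^N$, Bojarovska and Flinth \cite{BF} gave two answers.
\begin{itemize}
\item Arbitrary signals: if $\sprod{g,g_\lambda}\neq0$ for all $\lambda$, then the $N^2$ intensities determine every $x$. This is their main result \cite[Theorem 2.2]{BF}.
\item Sparse signals: under a condition on the number of nonzero values $\sprod{g,g_\lambda}$, a subset of the intensities suffices \cite[Theorem 3.3]{BF}.
\end{itemize}
The first condition had appeared earlier in quantum tomography \cite[Section 4.1]{DPS}. For generators which violate it, see \cite{Bar,Bar26}.

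The first theorem has been proved several times. In \cite{BF,DPS}, matrices are expanded in the orthogonal basis of time-frequency shifts, and the measurements are identified as a two-dimensional Fourier transform. In \cite{GKR,Bar}, the Fourier transform of the intensities is shown to be a product of two ambiguity functions. Bendory and Eldar \cite{BE} reduce the problem to circulant systems, and Goldberger, Kang and Okoudjou \cite{GKO} compute the spectrum of a Gram matrix. Each of these proofs diagonalizes the whole measurement map by a calculation with sums of roots of unity.

We show that injectivity needs no such calculation. The matrices which the measurements fail to see form a space on which two commuting maps act. If this space is nonzero, it contains a common eigenvector. A look at its first column shows that this eigenvector is a multiple of a time-frequency shift, and the hypothesis says precisely that no shift lies in the space. The proof uses no Fourier transform and no orthogonality relation, and it does not need the shifts to span the matrices. Unlike the longer proofs, it gives neither a reconstruction formula nor stability bounds.

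The closest earlier work uses representation theory. The relevance of the conjugation action is explicit in \cite{DPS} and \cite[Proposition 2.4]{BFO}, and invariant spaces of operators are used in the continuous setting in \cite{KLSW}. In particular, D'Ariano, Perinotti and Sacchi \cite{DPS} note that this action splits into inequivalent one-dimensional representations spanned by the shifts, so the description of its eigenvectors is known. Our contribution is to replace the decomposition by a single eigenvector, which can be identified directly. For this last step we borrow the device of generating a basis by translations from the usual proof of the finite Stone--von Neumann theorem.

Section \ref{sec:full} contains the complete proof of the main theorem. Section \ref{sec:sparse} is independent of it and treats sparse signals. There we keep the mechanism of \cite{BF}, namely three applications of an uncertainty principle, and only shorten the argument. The shorter form needs fewer modulations, and it gives $k$-sparse phase retrieval from $O(k^3)$ measurements without assuming that $N$ is prime.

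\section{Injectivity for arbitrary signals}\label{sec:full}

\subsection{Notation and lifting}
Vectors in $\C^N$ are indexed by $\Z_N$, the standard basis is $(e_n)$, and $\sprod{x,y}=x^*y$. With $\omega=e^{2\pi i/N}$, translation and modulation are the unitary matrices given by
\[
Te_n=e_{n+1},\qquad Me_n=\omega^ne_n .
\]
They satisfy $MT=\omega TM$. For $\lambda=(p,\ell)\in\Z_N^2$ we put $g_\lambda=M^\ell T^pg$.

\begin{definition}
A system $(g_\lambda)_{\lambda\in\Lambda}$ \emph{allows phase retrieval} for a class of signals if any $x,y$ in the class with $\abs{\sprod{x,g_\lambda}}=\abs{\sprod{y,g_\lambda}}$ for all $\lambda\in\Lambda$ differ by a unimodular factor.
\end{definition}

We use the standard passage to matrices, as in \cite{BBCE}. If $x$ and $y$ have the same intensities on $\Lambda$, then $H=xx^*-yy^*$ satisfies
\begin{equation}\label{eq:kernel}
\sprod{g_\lambda,Hg_\lambda}=0\qquad\text{for all }\lambda\in\Lambda .
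\end{equation}
It is enough to deduce that $H=0$. Indeed, comparing ranges and traces in $xx^*=yy^*$ gives $\C x=\C y$ and $\norm{x}=\norm{y}$.

\subsection{Recovery from all Gabor measurements}
As in \cite{BF}, we obtain injectivity on all matrices, of any rank.

\begin{theorem}[Bojarovska--Flinth]\label{th:full}
Let $g\in\C^N$ satisfy $\sprod{g,g_\lambda}\neq0$ for every $\lambda\in\Z_N^2$. Then $H=0$ is the only matrix in $\C^{N\times N}$ satisfying \eqref{eq:kernel} with $\Lambda=\Z_N^2$. In particular, $(g_\lambda)_{\lambda\in\Z_N^2}$ allows phase retrieval for $\C^N$.
\end{theorem}

\begin{proof}
Let $\cN$ be the complex vector space of solutions of \eqref{eq:kernel}, and suppose that $\cN\neq\{0\}$. Since $M$ and $T$ permute the vectors $g_\lambda$ up to unimodular factors, the linear maps
\[
H\mapsto M^*HM,\qquad H\mapsto T^*HT
\]
preserve $\cN$. They commute, because $MT$ and $TM$ differ by a unimodular factor. Hence they have a common eigenvector in $\cN$ (take an eigenvector of the second map inside an eigenspace of the first). That is, some nonzero $H\in\cN$ satisfies
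\[
HM=\alpha MH,\qquad HT=\beta TH
\]
with $\alpha,\beta\in\C$. Put $v=He_0$. The second relation gives
\[
He_n=HT^ne_0=\beta^nT^nv\qquad(n\geq0).
\]
Thus $v\neq0$, and the case $n=N$ shows that $\beta=\omega^\ell$ for some $\ell$. The first relation, applied to $e_0$, gives $v=\alpha Mv$. As $M$ is diagonal with distinct diagonal entries, $v=ce_p$ for some $p$ and some $c\neq0$. Therefore $He_n=c\,\omega^{\ell n}e_{n+p}$, which means that $H=c\,\omega^{-\ell p}M^\ell T^p$. But then
\[
0=\sprod{g,Hg}=c\,\omega^{-\ell p}\sprod{g,g_{p,\ell}},
\]
contrary to the hypothesis.
\end{proof}

\begin{remark}
The hypothesis was used only in the last line. The same proof therefore shows that the full Gabor systems of several generators together allow phase retrieval if, for each $\lambda$, at least one generator has $\sprod{g,g_\lambda}\neq0$.
\end{remark}

\section{Injectivity for sparse signals}\label{sec:sparse}

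\subsection{Detecting sets}
Let $\norm{a}_0$ be the number of nonzero entries of $a\in\C^N$, and call $a$ \emph{$s$-sparse} if $\norm{a}_0\leq s$. Write $\hat a(t)=\sum_n a(n)\omega^{-nt}$. The sparse theorem of \cite{BF} is stated in terms of any number $\theta_N$ for which
\begin{equation}\label{eq:up}
\norm{a}_0+\norm{\hat a}_0\geq N-\theta_N\qquad\text{for all }a\neq0 .
\end{equation}
For prime $N$ one may take $\theta_N=-1$ \cite{Tao}. We need \eqref{eq:up} only through the following property.

\begin{definition}
A set $X\subseteq\Z_N$ is \emph{$s$-detecting} if for every nonzero $s$-sparse vector $a$ there is a $t\in X$ with $\sum_n a(n)\omega^{-nt}\neq0$.
\end{definition}

The sign in the exponent is immaterial, since $a(n)$ can be replaced by $a(-n)$.

\begin{lemma}\label{lem:detect}
The set $X$ is $s$-detecting in each of the following cases:
\begin{enumerate}
\item $X=\Z_N$;
\item \eqref{eq:up} holds and $\abs{X}\geq\theta_N+s+1$;
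\item $s\leq N$ and $X$ contains $s$ consecutive residues.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\neq0$ be $s$-sparse. In case (2), $\hat a$ has at most $\theta_N+s$ zeros. In case (3), suppose that $\hat a$ vanishes at $t,\dots,t+s-1$. Then the numbers $a(n)\omega^{-nt}$, $n\in\supp a$, solve a homogeneous Vandermonde system with $s$ equations and at most $s$ distinct nodes $\omega^{-n}$, which is impossible. Case (1) follows from (3) with $s=N$.
\end{proof}

\subsection{Recovery from partial Gabor measurements}
Put $c_p(\ell)=\sprod{g,g_{p,\ell}}$. The \emph{$p$-th band} of a matrix $H$ is the vector $h_p(n)=H_{n,n-p}$. We first treat matrices, by locating a nonzero measurement one index at a time.

\begin{proposition}\label{prop:matrix}
Let $H\neq0$ have at most $D$ nonzero bands, all of them $K$-sparse. Suppose that every $c_p$ is $\hat k$-sparse and has $K$-detecting support, that $A$ is $\hat k$-detecting, and that $B$ is $D$-detecting. Then $\sprod{g_\lambda,Hg_\lambda}\neq0$ for some $\lambda\in A\times B$.
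\end{proposition}

\begin{proof}
Writing out the quadratic form gives
\[
\sprod{g_{q,j},Hg_{q,j}}=\sum_p f_p(q)\,\omega^{-pj},\qquad
f_p(q)=\sum_n h_p(n)\,\overline{g(n-q)}\,g(n-q-p).
\]
By Fourier inversion, $\overline{g(m)}\,g(m-p)=\frac1N\sum_\ell c_p(\ell)\omega^{-\ell m}$, and so
\[
f_p(q)=\frac1N\sum_\ell \hat h_p(\ell)\,c_p(\ell)\,\omega^{\ell q}.
\]
Choose $p$ with $h_p\neq0$. Since $\supp c_p$ is $K$-detecting, the vector $\hat h_pc_p$ is nonzero. It is $\hat k$-sparse, so $f_p(q)\neq0$ for some $q\in A$. The vector $(f_r(q))_{r\in\Z_N}$ is then nonzero and $D$-sparse, so $\sprod{g_{q,j},Hg_{q,j}}\neq0$ for some $j\in B$.
\end{proof}

The statement for signals now follows by counting bands.

\begin{theorem}\label{th:sparse}
Let $k\geq1$, assume \eqref{eq:up}, and suppose that
\[
\theta_N+2k+1\leq\norm{c_p}_0\leq\hat k\qquad\text{for every }p\in\Z_N .
\]
If $A,B\subseteq\Z_N$ satisfy
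\[
\abs{A}\geq\theta_N+\hat k+1,\qquad \abs{B}\geq\min\{N,\ \theta_N+2k^2-2k+2\},
\]
then $(g_\lambda)_{\lambda\in A\times B}$ allows phase retrieval for $k$-sparse signals.
\end{theorem}

\begin{proof}
Let $x$ and $y$ be $k$-sparse with the same intensities on $A\times B$. The bands of $H=xx^*-yy^*$ are
\[
h_p(n)=x(n)\overline{x(n-p)}-y(n)\overline{y(n-p)} .
\]
Each is $2k$-sparse. A band with $p\neq0$ vanishes unless $p$ is a difference of two elements of $\supp x$ or of two elements of $\supp y$. By Lemma \ref{lem:detect}, we may therefore use Proposition \ref{prop:matrix} with
\begin{equation}\label{eq:KD}
K=2k,\qquad D=2k(k-1)+1 .
\end{equation}
Since $H$ satisfies \eqref{eq:kernel} on $A\times B$, it must be zero.
\end{proof}

\begin{remark}
Theorem \ref{th:sparse} contains \cite[Theorem 3.3]{BF}, which requires $\abs{B}\geq\theta_N+4k^2-2k+2$. The matrix version \cite[Theorem 3.2]{BF} also follows from Proposition \ref{prop:matrix} and Lemma \ref{lem:detect}(2): a matrix supported on $S\times S$ with $\abs{S}=K$ has at most $K^2-K+1$ nonzero bands, all $K$-sparse.
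\end{remark}

\subsection{A generator for every dimension}
In \cite[Proposition 3.1]{BF}, $N$ is prime and $\hat g$ is the indicator function of an interval. We give this window geometric weights, as is done for other windows in \cite{DPS,IVW}. If $A$ and $B$ are restricted to intervals, neither primality nor \eqref{eq:up} is then needed.

\begin{proposition}
Let $k\geq1$, $N\geq2k+1$ and $g(n)=\sum_{m=0}^k2^m\omega^{mn}$. Let $A$ consist of $2k+1$ consecutive residues, and $B$ of $\min\{N,2k^2-2k+1\}$ consecutive residues. Then $(g_\lambda)_{\lambda\in A\times B}$ allows phase retrieval for $k$-sparse signals.
\end{proposition}

\begin{proof}
Summing over $n$ in $c_p(\ell)=\sum_n\overline{g(n)}\,g(n-p)\,\omega^{\ell n}$ gives
\[
c_p(\ell)=N\sum_{\substack{0\leq m,m'\leq k\\ m-m'\equiv\ell \bmod N}}2^{m+m'}\omega^{-m'p}.
\]
The sum is nonempty exactly when $\ell$ is one of the $2k+1$ distinct residues $-k,\dots,k$. In that case the moduli of its terms are distinct powers of $2$, so the largest exceeds all the others together. Hence $\supp c_p=\{-k,\dots,k\}$ for every $p$. By parts (1) and (3) of Lemma \ref{lem:detect}, the hypotheses of Proposition \ref{prop:matrix} on $c_p$, $A$ and $B$ hold with $\hat k=2k+1$ and the values \eqref{eq:KD}. We conclude as in the proof of Theorem \ref{th:sparse}.
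\end{proof}

\end{document}
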